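\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lex}{\mathit{lex}}
\newcommand{\demo}{\hfill$\triangledown$}
\newcommand{\Job}{\mathit{Job}}
\newcommand{\Mach}{\mathit{Mach}}
\newcommand{\On}{\mathit{On}}
\newcommand{\Runs}{\mathit{Runs}}

\title{On Breaking Local Domain Interchangeability:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devriendt, Bogaerts, Bruynooghe and Denecker showed that the symmetry of an
interchangeable subdomain in a model expansion problem is broken completely by
the lex-leader constraints for swaps of consecutive elements, provided that at
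most one argument position of each output symbol is affected. Their proof
passes to a Boolean matrix model and appeals to a theorem on row symmetry. We
give a direct proof that cites no result. A single identity, describing the
atoms that a swap changes, shows that the constraints say that a certain list
is sorted. This yields soundness and completeness together. We also prove the
other three theorems of their paper in a few lines each.
\end{abstract}

\section{Introduction}

A workshop has identical machines, a school has identical classrooms, and the
colors of a map can be renamed at will. With $n$ objects of this kind, one
solution can reappear in $n!$ guises. The lex-leader method
\citep{crawford96} discards the duplicates, but in its general form it needs a
constraint for every renaming. For a matrix with interchangeable rows there is
a well-known shortcut: it is enough to order consecutive rows
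\citep{flener02,shlyakhter07,devriendt14}.

In first-order logic, such renamings have long been exploited by finite model
finders \citep{claessen03,poremba19}. \citet{source}, abbreviated DBBD below,
developed them for model expansion. Their Theorem~4.2, which we take as their
main result, states that $n-1$ lex-leader constraints completely break the
symmetry of an interchangeable subdomain of size $n$, if each output symbol has
at most one affected argument position.

In this paper, we prove that theorem directly from the definitions. The idea of
sorting comes from the work on matrices. The simplification is that the sorting
can be read off the order on structures itself, so no theorem on matrices has
to be imported and adapted to this order.
Section~\ref{sec:sym} recalls local domain symmetry and the two conditions of
DBBD that guarantee it. Section~\ref{sec:break} contains the main theorem and
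compares the proofs. Section~\ref{sec:detect} treats the detection graph, and
Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{app}, and
the proof of the main theorem uses none of the others.

\section{Preliminaries}

We use the setting of DBBD. Variables count as function symbols of arity $0$,
all structures share a domain $D$, and $I[x:d]$ is the structure $I$ with $x$
interpreted by $d$. Structures over disjoint vocabularies are joined by
$\sqcup$. A \emph{model expansion problem} $MX(T,I_{in})$ is given by a theory
$T$ over $\Sigma_{in}\cup\Sigma_{out}$ and a $\Sigma_{in}$-structure $I_{in}$,
where the two vocabularies are disjoint. Its \emph{solutions} are the
$\Sigma_{out}$-structures $I$ with $I_{in}\sqcup I\models T$.

An $n$-ary symbol $S$ has \emph{argument positions} $S|1,\dots,S|n$. A function
symbol also has the position $S|0$ for its value. A \emph{ground atom} is a
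symbol with an element of $D$ at each of its positions, written
$P(d_1,\dots,d_n)$ or $f(d_1,\dots,d_n)=d_0$. We identify a structure with the
set of ground atoms true in it. The symmetric difference of two sets is written
$X\sd Y$.

\section{Symmetries}\label{sec:sym}

The definitions and theorems in this section are those of DBBD. A small
scheduling problem will illustrate them.

\begin{example}\label{ex}
Let $D=\{p,q,1,2,3\}$. The input interprets $\Job$ by $\{p,q\}$ and $\Mach$ by
$\{1,2,3\}$. The output symbols are $\On/1$ and $\Runs/2$, and the theory is
\[
\begin{array}{l}
\forall x\,\exists y\colon \Job(x)\Rightarrow \Mach(y)\land \Runs(x,y),\\
\forall u\,v\colon \Runs(u,v)\Rightarrow \Job(u)\land \Mach(v)\land \On(v).
\end{array}
\]
One solution is $I=\{\On(1),\On(3),\Runs(p,3),\Runs(q,1)\}$.\demo
\end{example}

\subsection{Symmetry of a theory}

\begin{definition}[Induced transformation]\label{def:sigma}
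Let $A$ be a set of argument positions and $\pi$ a permutation of $D$. Put
$\tau_{S|i}=\pi$ if $S|i\in A$, and let $\tau_{S|i}$ be the identity otherwise.
The map $\sigma^A_\pi$ acts on a ground atom with symbol $S$ by applying
$\tau_{S|i}$ to the entry at $S|i$, for every $i$. It acts on a structure atom
by atom.
\end{definition}

Each $\tau_{S|i}$ is a bijection, so the image of a structure is again a
structure.

\begin{definition}[Connectively closed]
The set $A$ is \emph{connectively closed under $T$} if both of the following
hold.
\begin{itemize}
\item If a term $f(\dots)$ occurs in $T$ as the $i$th argument of $S$, then
$f|0\in A$ iff $S|i\in A$.
\item If $f(\dots)=g(\dots)$ occurs in $T$, then $f|0\in A$ iff $g|0\in A$.
\end{itemize}
\end{definition}

\begin{theorem}[DBBD, Theorem 3.10]\label{thm:theory}
If $A$ is connectively closed under $T$, then for all $\pi$ and all structures
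$I$ over the vocabulary of $T$, we have $I\models T$ iff
$\sigma^A_\pi(I)\models T$.
\end{theorem}

This is a form of the principle behind sort inference: distinct sorts can be
relabeled independently \citep{claessen03,poremba19}. Our proof is the usual
one for invariance under isomorphism, with the three claims of DBBD merged into
one equation.

\subsection{Symmetry for model expansion}

A map $\sigma$ on $\Sigma_{out}$-structures is a \emph{symmetry} of
$MX(T,I_{in})$ if $\sigma(I)$ is a solution exactly when $I$ is. The
\emph{decomposition} $MX(T^*,I^*_{in})$ is obtained by giving each occurrence
of an input symbol its own fresh name, interpreted like the original symbol.

\begin{theorem}[DBBD, Theorem 3.16]\label{thm:mx}
If $A$ is connectively closed under $T^*$ and
$\sigma^A_\pi(I^*_{in})=I^*_{in}$, then $\sigma^A_\pi$ is a symmetry of
$MX(T,I_{in})$.
\end{theorem}

\subsection{Subdomain interchangeability}

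\begin{definition}[Interchangeable subdomain]
A set $\delta\subseteq D$ is \emph{$A$-interchangeable} for $MX(T,I_{in})$ if
$\sigma^A_\pi$ is a symmetry for every permutation $\pi$ of $\delta$, extended
to $D$ by the identity. These symmetries form the group $\mathbb G^A_\delta$.
The \emph{orbit} of $I$ is $\{\sigma(I)\mid\sigma\in\mathbb G^A_\delta\}$.
\end{definition}

\begin{example}[Example~\ref{ex} continued]
Let $\Mach_1$ and $\Mach_2$ be the two copies of $\Mach$ in $T^*$. The set
$A=\{\Mach_1|1,\ \Mach_2|1,\ \On|1,\ \Runs|2,\ y|0,\ v|0\}$ is connectively
closed under $T^*$. By Theorem~\ref{thm:mx}, $\delta=\{1,2,3\}$ is
$A$-interchangeable.\demo
\end{example}

\section{Symmetry breaking and local domain interchangeability}
\label{sec:break}

In this section $D$ and $\Sigma_{out}$ are finite and totally ordered. Ground
atoms are compared first by symbol and then lexicographically by their entries.
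The value of a function may be listed at any fixed place among these entries.
For subsets $X,Y$ of any finite totally ordered set, put
\begin{equation}\label{eq:order}
X\prec Y \quad\text{iff}\quad X\neq Y \ \text{ and }\ \min(X\sd Y)\in Y.
\end{equation}
This is the lexicographic order on characteristic vectors, so it is total. On
$\Sigma_{out}$-structures it is the order used by DBBD. A structure $I$
satisfies the \emph{lex-leader constraint} $\lex(\sigma)$ iff
$I\preceq\sigma(I)$. A set of constraints is \emph{sound} if it keeps at least
one member of the orbit of each solution, and \emph{complete} if it keeps at
most one.

\begin{theorem}[Main theorem; DBBD, Theorem 4.2]\label{thm:main}
Let $\delta=\{d_1\prec\dots\prec d_n\}$ be $A$-interchangeable for
$MX(T,I_{in})$, and suppose that no symbol of $\Sigma_{out}$ has more than one
position in $A$. Then the constraints
\[
\lex\bigl(\sigma^A_{(d_k\ d_{k+1})}\bigr),\qquad 1\le k<n,
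\]
are sound and complete for $\mathbb G^A_\delta$. The member of an orbit that
they keep is its least one.
\end{theorem}

\begin{remark}
Two conventions are implicit in DBBD. First, their definition of completeness
literally counts the maps $\sigma$ for which $\sigma(I)$ is kept. One has to
count the images $\sigma(I)$, as we do and as is standard
\citep[see][]{anders24}. Otherwise the theorem would fail for a solution with
all relations empty, which every $\sigma$ fixes. Second, the domain is finite.
For $\delta=D=\mathbb Z$, the empty theory and $A=\{P|1\}$, the structures
$\{P(d)\mid d\ge k\}$ with $k\in\mathbb Z$ lie in one orbit and satisfy all the
constraints for consecutive swaps.
\end{remark}

The closest earlier results are those of \citet{shlyakhter07} on relations with
one interchangeable dimension, and those of \citet{flener02} and
\citet{devriendt14} on interchangeable rows. DBBD convert the problem to
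Boolean constraint programming, arrange part of its variables in a matrix, and
cite the row result for a suitable ordering. That result is usually presented
with the variables listed row by row, whereas the order on ground atoms
interleaves the rows in a way that depends on the vocabulary. A full proof
along that route therefore needs both the row result and a reconciliation of
the two orders.

Our proof replaces both by one computation. Informally, let $I_d$ collect what
$I$ says about $d$ at the positions in $A$. These sets play the part of the
rows. Swapping $d$ and a later element $e$ changes two atoms for each member of
$I_d\sd I_e$, and the earliest changed atom comes from the earliest member.
So the swap compares $I_d$ with $I_e$, and the constraints sort these sets.
The underlying observation, that the later of two swapped variables never
decides a lex-leader comparison, is familiar from compact encodings of such
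constraints \citep{aloul06}.

\begin{example}[Example~\ref{ex} continued]
Take $p\prec q\prec1\prec2\prec3$ and $\On\prec\Runs$. Then
\[
I_1=\{\On(\cdot),\Runs(q,\cdot)\},\qquad I_2=\emptyset,\qquad
I_3=\{\On(\cdot),\Runs(p,\cdot)\}.
\]
The swap $(1\ 2)$ changes $\On(1)$, $\On(2)$, $\Runs(q,1)$ and $\Runs(q,2)$.
The first of these lies in $I$, so $I$ violates the constraint for this swap,
in agreement with $I_2\prec I_1$. Sorting gives $I_2\prec I_1\prec I_3$. The
one member of the orbit that is kept is thus
$\{\On(2),\On(3),\Runs(p,3),\Runs(q,2)\}$.\demo
\end{example}

Any proof has to account for both the order and the sorting.

\begin{example}[The order matters]
Take the empty theory, $\delta=D=\{1,2,3\}$ and $A=\{P|1,Q|1\}$, but replace
the order on atoms by
$P(1)\prec Q(1)\prec Q(2)\prec P(2)\prec P(3)\prec Q(3)$.
The structures $\{Q(1),P(2),P(3)\}$ and $\{P(1),P(2),Q(3)\}$ lie in one orbit,
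and both satisfy the constraints for $(1\ 2)$ and $(2\ 3)$. So the existence of
a matrix with interchangeable rows does not suffice.\demo
\end{example}

\begin{example}[Sorting is a special case]
Take the empty theory, one unary function symbol $f$, $\delta=D$ and
$A=\{f|1\}$. A structure is a list $(f(d_1),\dots,f(d_n))$, and
Theorem~\ref{thm:main} says that this list has exactly one nonincreasing
rearrangement.\demo
\end{example}

\section{Symmetry detection}\label{sec:detect}

To find the permutations required by Theorem~\ref{thm:mx}, DBBD compute the
automorphisms of a colored graph, in the tradition of \citet{crawford96}.

\begin{definition}[Domain permutation graph]
Let $I$ be a structure whose symbols have arity at most $k$. The graph
$DPG(I,A)$ has three layers, which share no colors.
\begin{itemize}
\item The elements $d\in D$, all of one color.
\item A vertex $d.i$ for each $d\in D$ and $0\le i\le k$. It has color $i$ and
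is joined to $d$.
\item The ground atoms in $I$. An atom with symbol $S$ and entries $d_i$ is
joined to $d_i.i$ for each $S|i\in A$. Its color is $S$ together with its tuple
of entries at the positions outside $A$.
\end{itemize}
\end{definition}

\begin{theorem}[DBBD, Theorem 5.2]\label{thm:dpg}
Restriction to $D$ is a bijection from the color-preserving automorphisms of
$DPG(I,A)$ to the permutations $\pi$ with $\sigma^A_\pi(I)=I$.
\end{theorem}

The proof condenses that of DBBD: outside $D$, a vertex is identified by its
color and its neighbors in the preceding layer.

\section{Conclusion}\label{sec:concl}

The completeness theorem of DBBD follows from one identity for symmetric
differences and the uniqueness of a sorted list. We do not improve on the
classical sorting argument for a matrix listed row by row. The gain is that the
full theorem, with any number of predicate and function symbols and with the
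affected positions anywhere, now costs no more than that special case. Only the
monotonicity property~\eqref{eq:mono} below is used of the order on atoms, so
the theorem also holds for every other order with this property.

\appendix
\section{Proofs}\label{app}

\noindent\textit{Theorem~\ref{thm:theory}.}
If $A$ is connectively closed under $T$, then $I\models T$ iff
$\sigma^A_\pi(I)\models T$.

\begin{proof}
Write $\sigma=\sigma^A_\pi$. For a term $e=f(\dots)$ put $\tau_e=\tau_{f|0}$.
For a formula $e$ let $\tau_e$ be the identity on truth values. We show by
induction that each term or formula $e$ occurring in $T$ satisfies
\[
e^{\sigma(I)}=\tau_e(e^I)
\]
for all $I$ that interpret its free symbols. If $e=S(t_1,\dots,t_n)$ with
$n\ge0$, then closure gives $\tau_{t_i}=\tau_{S|i}$, and
Definition~\ref{def:sigma} gives
\[
e^{\sigma(I)}
=S^{\sigma(I)}\bigl(\tau_{S|1}(t_1^I),\dots,\tau_{S|n}(t_n^I)\bigr)
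=\tau_e(e^I).
\]
If $e$ is $t=t'$, then $\tau_t=\tau_{t'}$ by closure, and this map is
injective. Connectives are immediate. For a quantifier over $x$, use that
$\sigma(I[x:d])=\sigma(I)[x:\tau_{x|0}(d)]$ and that $\tau_{x|0}$ is
surjective.
\end{proof}

\noindent\textit{Theorem~\ref{thm:mx}.}
If $A$ is connectively closed under $T^*$ and
$\sigma^A_\pi(I^*_{in})=I^*_{in}$, then $\sigma^A_\pi$ is a symmetry of
$MX(T,I_{in})$.

\begin{proof}
Each fresh name is interpreted like the symbol it replaces, so $I$ is a
solution iff $I^*_{in}\sqcup I\models T^*$. Apply Theorem~\ref{thm:theory} to
$T^*$ and this structure, whose image is $I^*_{in}\sqcup\sigma^A_\pi(I)$.
\end{proof}

\noindent\textit{Theorem~\ref{thm:main} (main theorem).}
Let $\delta=\{d_1\prec\dots\prec d_n\}$ be $A$-interchangeable, and suppose
that no output symbol has more than one position in $A$. Then exactly one
member of the orbit of each solution satisfies
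$\lex(\sigma^A_{(d_k\ d_{k+1})})$ for all $1\le k<n$, namely the least.

\begin{proof}
A \emph{pattern} is what remains of a ground atom over $\Sigma_{out}$ after
deleting an entry at a position in $A$. Write $a[d]$ for the pattern $a$ with
$d$ put in that position. Order patterns by symbol and then lexicographically,
and order sets of patterns by~\eqref{eq:order}. Inserting a common entry at a
common place preserves a lexicographic comparison, and raising an entry raises
a tuple. Hence
\begin{equation}\label{eq:mono}
a\preceq b \ \text{ and }\ d\preceq e \quad\Longrightarrow\quad
a[d]\preceq b[e].
\end{equation}
For any $\Sigma_{out}$-structure $I$ and $d\in\delta$, let
$I_d=\{a\mid a[d]\in I\}$. Let $\pi$ permute $\delta$. No output symbol has a
second position in $A$, so $\sigma^A_\pi$ sends $a[d]$ to $a[\pi(d)]$ for
$d\in\delta$ and fixes all other atoms. It therefore rearranges the list
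$(I_{d_1},\dots,I_{d_n})$ according to $\pi$, and changes nothing else in $I$.

Now let $d\prec e$ in $\delta$ and $J=\sigma^A_{(d\ e)}(I)$. Since $J_d=I_e$
and $J_e=I_d$,
\[
I\sd J=\{\,a[d],\ a[e]\mid a\in I_d\sd I_e\,\}.
\]
If $I_d=I_e$, then $I=J$. Otherwise put $m=\min(I_d\sd I_e)$.
By~\eqref{eq:mono}, $\min(I\sd J)=m[d]$, and this atom lies in $J$ iff
$m\in I_e$. In both cases, $I\preceq J$ iff $I_d\preceq I_e$.

So a structure satisfies the $n-1$ constraints iff its list is nondecreasing.
The members of an orbit correspond one-to-one to the distinct rearrangements of
one list. Exactly one rearrangement is nondecreasing: its $k$th entry is the
$k$th smallest, counted with multiplicity. Thus exactly one member is kept. It
is the least member, since that one satisfies $\lex(\sigma)$ for all
$\sigma\in\mathbb G^A_\delta$, and it is a solution because $\delta$ is
$A$-interchangeable.
\end{proof}

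\noindent\textit{Theorem~\ref{thm:dpg}.}
Restriction to $D$ is a bijection from the color-preserving automorphisms of
$DPG(I,A)$ to the permutations $\pi$ with $\sigma^A_\pi(I)=I$.

\begin{proof}
An automorphism $g$ preserves each layer, so it restricts to a permutation
$\pi$ of $D$. The only neighbor of $d$ with color $i$ is $d.i$, so
$g(d.i)=\pi(d).i$. The color of an atom $\alpha\in I$ gives its symbol and its
entries outside $A$, and its neighbors give its entries in $A$, so
$g(\alpha)=\sigma^A_\pi(\alpha)$. Hence $\pi$ determines $g$, and
$\sigma^A_\pi(I)=g(I)=I$. Conversely, if $\sigma^A_\pi(I)=I$, these same
formulas extend $\pi$ to a permutation of the vertices. It preserves colors and
sends edges to edges, and so does its inverse, which arises from $\pi^{-1}$ in
the same way.
\end{proof}

\end{document}
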